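\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Generic fiber-type curves and Oka's groups]
{A short computation of the fundamental group of the complement of a generic fiber-type curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cogolludo-Agust\'in and Elduque proved that the complement of finitely many generic fibers of a pencil of plane curves has one of Oka's groups $G(p;q;r)$ as its fundamental group. We give a short and elementary proof of their theorem, including the case in which a special fiber is also removed. The image of the fundamental group of a generic fiber is central, and this is enough to recover the whole group from its first homology and the multiplicities of the pencil.
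\end{abstract}

\maketitle

\section{Introduction}

This note concerns plane curves of fiber type, that is, finite unions of members of a pencil in the complex projective plane $\PP^2$. Its purpose is to simplify the computation, due to Cogolludo-Agust\'in and Elduque~\cite{CE-generic}, of the fundamental group of the complement when those members are generic. We first recall their setting.

Let $F:\PP^2\dashrightarrow\PP^1$ be a pencil without fixed components. We regard $F$ as a map on the complement of its base points, and all preimages are taken there. There is a smallest finite set $B_F\subset\PP^1$ over whose complement $F$ is a topologically locally trivial fibration~\cite{Thom}. The fibers over $\PP^1\setminus B_F$ are called \emph{generic}. For $P\in\PP^1$ and a finite set $E\subset\PP^1$, put
$$
C_P:=\overline{F^{-1}(P)},\qquad C_E:=\bigcup_{P\in E}C_P.
$$
The \emph{multiplicity} $m_P$ is the greatest common divisor of the coefficients of the divisor $F^*(P)$. As explained in~\cite[\S1]{CE-generic}, every fiber-type curve comes from a pencil of the following form.

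\begin{cond}\label{cond}
There are positive integers $k,p,q$ with $\gcd(p,q)=1$ such that $F=[f^q:g^p]$, where
\begin{itemize}
\item $f,g\in\CC[x,y,z]$ are coprime forms of degrees $kp$ and $kq$, and neither is a proper power;
\item the generic fibers of $F$ are connected;
\item $m_P=1$ for all $P\notin\{[0:1],[1:0]\}$.
\end{itemize}
\end{cond}

Thus $m_{[0:1]}=q$ and $m_{[1:0]}=p$. We omit the normalization $p\geq q$ of~\cite{CE-generic}, so that $f$ and $g$ play symmetric roles. The groups that occur were introduced by Oka~\cite{Oka78}.

\begin{dfn}\label{def:Oka}
For any positive integers $p,q,r$, \emph{Oka's group} $G(p;q;r)$ has generators $\omega$ and $a_i$ ($i\in\ZZ$), subject to the relations
$$
\omega=a_{p-1}\cdots a_1a_0,\qquad \omega^r=1,\qquad a_{i+q}=a_i,\qquad a_{i+p}=\omega a_i\omega^{-1}\qquad(i\in\ZZ).
$$
\end{dfn}

Oka obtained these groups from pencils in which $f$ and $g$ are products of linear forms in $x,z$ and in $y,z$ respectively. This extended his examples with group $\ZZ_p*\ZZ_q$ in~\cite{Oka75} (see also \cite{Nemethi,ACO}). Cogolludo-Agust\'in and Elduque treated the case $k=1$ in~\cite{CE-free}, and then proved the general result~\cite[Theorem~1.8]{CE-generic}.

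\begin{thm}[Main Theorem]\label{thm:main}
Suppose that $F$ satisfies Condition~\ref{cond}, and let $B\subset\PP^1\setminus B_F$ consist of $s\geq1$ points.
\begin{enumerate}
\item\label{main1} $\pi_1(\PP^2\setminus C_B)\cong G(sp;sq;kq)$.
\item\label{main2} If $[0:1]\notin B$, the curve $V(f)$ is irreducible, and $\pi_1(\PP^2\setminus V(f))\cong\ZZ_{kp}$, then
$$\pi_1\big(\PP^2\setminus(C_B\cup V(f))\big)\cong G((s+1)p;s+1;k).$$
\item\label{main3} If $[1:0]\notin B$, the curve $V(g)$ is irreducible, and $\pi_1(\PP^2\setminus V(g))\cong\ZZ_{kq}$, then
$$\pi_1\big(\PP^2\setminus(C_B\cup V(g))\big)\cong G((s+1)q;s+1;k).$$
\end{enumerate}
\end{thm}

\begin{rem}
The conditions $[0:1]\notin B$ and $[1:0]\notin B$ say that the added curve is not already in $C_B$. They are implicit in~\cite{CE-generic}. Without them, the abelianizations of the two sides would have ranks $s-1$ and~$s$.
\end{rem}

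The proof in~\cite{CE-generic} rests on the presentations of fundamental groups constructed in \cite[Lemmas~4.1 and~4.2, Corollary~4.7]{CE-free}. It treats one generic fiber first, in three cases according to the number of multiple fibers. It then adds fibers one at a time by an Addition Theorem, and identifies the resulting groups with the help of Oka's structure theorem~\cite[Theorem~2.12]{Oka78}.

The proof given here needs none of these results, no induction, and no cases on the number of multiple fibers. Let $G$ be any of the fundamental groups computed in Theorem~\ref{thm:main}, and let $K\subset G$ be the image of the fundamental group of a generic fiber. A standard argument shows that $G/K$ is a free product of cyclic groups. Two observations finish the proof.
\begin{itemize}
\item \emph{$K$ is central} (Proposition~\ref{prop:central}). Its centralizer is normal and contains the meridians of $C_B$, which settles case~\eqref{main1}. In the other cases, the rest of $G$ is supplied by an abelian subgroup containing $K$, which comes from the preimage of a disk.
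\item \emph{Nothing more needs to be known about $K$} (Theorem~\ref{thm:char}). In a central extension of a free product of cyclic groups, the kernel always embeds in the abelianization. For a plane curve complement, the abelianization is given by the degrees of the components.
\end{itemize}

Several ideas come from~\cite{CE-generic}. That meridians of generic fibers commute with $K$ is Remark~2.10 there. Our use of this fact extends the proof of their Lemma~4.3, which deals with one fiber of a pencil without multiple fibers; their Lemma~2.11 gives centrality for one fiber of the remaining pencils. The disk argument is a geometric substitute for the splitting that they construct from presentations in their Theorem~2.15. Finally, our Theorem~\ref{thm:char} strengthens their Theorem~3.2, in which $K\cong\ZZ_k$ is a hypothesis, and its proof ends as theirs does. What removes that hypothesis is the classical vanishing of the Schur multiplier of a free product of cyclic groups (cf.~\cite{Hopf,Stallings}), which we use in an elementary form.

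Section~\ref{s:prelim} states the two classical facts on curve complements that we quote, and computes $G/K$. Section~\ref{s:Oka} contains the group theory. Section~\ref{s:main} proves that $K$ is central and deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{s:prelim}

We write $\FF_r$ for the free group of rank $r$ and $G'$ for the commutator subgroup of $G$. The pencil $F$ always satisfies Condition~\ref{cond}.

\subsection{Fundamental groups of curve complements}

A \emph{meridian} of a component of a curve is the positively oriented boundary of a small disk transversal to that component at a smooth point of the curve, joined to the base point by a path in the complement.

\begin{lemma}[see \cite{Nori}]\label{lem:meridians}
Let $C$ be a closed algebraic curve in a smooth connected quasi-projective surface $X$. Then $\pi_1(X\setminus C)\to\pi_1(X)$ is surjective, and its kernel is normally generated by any choice of one meridian for each irreducible component of $C$.
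\end{lemma}

\begin{lemma}[{\cite[Chapter~4, Proposition~1.3]{Dimca}}]\label{lem:H1}
If the irreducible components of a curve $C\subset\PP^2$ have degrees $d_1,\dots,d_n$, then $H_1(\PP^2\setminus C;\ZZ)\cong\ZZ^{n-1}\times\ZZ_{\gcd(d_1,\dots,d_n)}$.
\end{lemma}

\subsection{Generic fibers and the orbifold group}

The next two lemmas are also standard; for the second, compare \cite[Lemma~1.5]{Nori} and \cite[Lemma~4.2]{Catanese}. We include their proofs.

\begin{lemma}\label{lem:generic}
If $P\notin B_F$, then $m_P=1$ and $C_P$ is irreducible of degree $kpq$.
\end{lemma}

\begin{proof}
All generic fibers are homeomorphic, and by Sard's theorem some of them are smooth. Hence $F^{-1}(P)$ is a connected topological surface. It stays connected after its finitely many singular points are removed, so $C_P$ is irreducible. Near a smooth point of the reduced fiber, $F$ has the form $(u,v)\mapsto u^{m_P}$. Local triviality gives a continuous local section of $F$ through that point, hence a continuous $m_P$-th root on a neighborhood of $0\in\CC$. Therefore $m_P=1$, and $C_P$ has the degree of the pencil.
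\end{proof}

Let $E\subset\PP^1$ be finite and non-empty. Every $C_P$ contains the base points of the pencil, so $\PP^2\setminus C_E=F^{-1}(\PP^1\setminus E)$. Fix $P_0\notin E\cup B_F$, take a base point for fundamental groups in $Y:=F^{-1}(P_0)$, and put
$$
G_E:=\pi_1(\PP^2\setminus C_E),\qquad K_E:=\operatorname{Im}\big(\pi_1(Y)\to G_E\big).
$$

\begin{lemma}\label{lem:quotient}
The subgroup $K_E$ is normal in $G_E$, and $G_E/K_E$ is the free product of $\FF_{\#E-1}$ and the groups $\ZZ_{m_P}$ for $P\notin E$.
\end{lemma}

\begin{proof}
Let $\Sigma=E\cup B_F$. Over $\PP^1\setminus\Sigma$ the map $F$ is a fibration with connected fiber $Y$, so $K_\Sigma$ is the kernel of the epimorphism
$$
F_*:G_\Sigma\longrightarrow\pi_1(\PP^1\setminus\Sigma)=\Big\langle \mu_P\ (P\in\Sigma):\ \prod_{P\in\Sigma}\mu_P=1\Big\rangle,
$$
where $\mu_P$ is a suitable loop around $P$. By Lemma~\ref{lem:meridians}, $G_E$ is obtained from $G_\Sigma$ by killing a meridian of each component of $C_P$, for $P\in\Sigma\setminus E$. In particular $K_E$, the image of $K_\Sigma$, is normal. If a component has coefficient $m$ in $F^*(P)$, then $F_*$ sends its meridian to a conjugate of $\mu_P^m$. Hence $G_E/K_E$ is obtained from $\pi_1(\PP^1\setminus\Sigma)$ by imposing $\mu_P^{m_P}=1$ for $P\in\Sigma\setminus E$. To conclude, use the product relation to eliminate one $\mu_P$ with $P\in E$, and recall that $m_P=1$ outside~$\Sigma$.
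\end{proof}

\section{Characterization of Oka's groups}\label{s:Oka}

In this section $n,k,p,q$ are positive integers with $\gcd(p,q)=1$. The following presentation appears in~\cite[Theorem~3.2]{CE-generic}. We obtain it directly from the definition by a change of generators.

\begin{lemma}\label{lem:presentation}
The group $G(np;nq;kq)$ is isomorphic to
$$
H:=\big\langle\, \omega,\eta,c_1,\dots,c_{n-1}:\ \omega^q=\eta^p,\ \ \omega^{kq}=1,\ \ [\omega^q,c_j]=1\ \ (1\leq j<n)\,\big\rangle.
$$
\end{lemma}

\begin{proof}
Replace the generators $a_i$ by the elements $c_i$ ($i\in\ZZ$) defined by $c_0=1$ and $a_i=c_{i+1}c_i^{-1}$, and put $\eta:=c_{nq}$. The first relation in Definition~\ref{def:Oka} becomes $\omega=c_{np}$. The last two families say that $c_i^{-1}c_{i+nq}$ and $(\omega c_i)^{-1}c_{i+np}$ do not depend on $i$. Evaluating at $i=0$, we see that the relations other than $\omega^{kq}=1$ amount to $c_{i+nq}=c_i\eta$ and $c_{i+np}=\omega c_i$ for all $i$. Equivalently,
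$$
c_{j+n(up+vq)}=\omega^uc_j\eta^v\qquad(0\leq j<n,\quad u,v\in\ZZ).
$$
Every integer can be written as $j+n(up+vq)$, with $j$ unique and $(u,v)$ unique up to adding multiples of $(q,-p)$. So these relations eliminate all $c_i$ other than $c_0,\dots,c_{n-1}$, and what remains of them is $\omega^qc_j=c_j\eta^p$ for $0\leq j<n$. For $j=0$ this is $\omega^q=\eta^p$, and the others then read $[\omega^q,c_j]=1$.
\end{proof}

\begin{thm}\label{thm:char}
Let $K$ be a central subgroup of a group $G$, and suppose that
$$
G/K\cong Q:=\FF_{n-1}*\ZZ_p*\ZZ_q\qquad\text{and}\qquad G/G'\cong\ZZ^{n-1}\times\ZZ_{kpq}.
$$
Then $K\cap G'=1$, $K\cong\ZZ_k$, and $G\cong G(np;nq;kq)$.
\end{thm}

\begin{proof}
Write $Q=\langle a,b,x_1,\dots,x_{n-1}:a^q=b^p=1\rangle$. Lifting these generators to $G$ defines a homomorphism $\rho$ from the free group on them to $G$. Since $K$ is central and $G=K\cdot\operatorname{Im}\rho$, each element of $G'$ equals $\rho(w)$ for some product of commutators $w$. If $\rho(w)\in K$, then $w$ is also a product of conjugates of $a^{\pm q}$ and $b^{\pm p}$. The exponent sums of $w$ vanish, so $a^q$ and $a^{-q}$ occur equally often in this product, and so do $b^p$ and $b^{-p}$. Their images under $\rho$ are central, whence $\rho(w)=1$. Thus $K\cap G'=1$, and there is an exact sequence
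$$
1\to K\to G/G'\to Q/Q'=\ZZ^{n-1}\times\ZZ_p\times\ZZ_q\to1.
$$

The last two groups have the same rank, so $K$ is finite. Hence the preimage of $\ZZ_p\times\ZZ_q$ is the torsion subgroup $\langle t\rangle\cong\ZZ_{kpq}$ of $G/G'$. It follows that $K$ maps isomorphically onto $\langle t^{pq}\rangle\cong\ZZ_k$, and that the images of $t^p$ and $t^q$ in $Q/Q'$ generate $\ZZ_q$ and $\ZZ_p$ respectively.

Choose the generators $a$ and $b$ of the finite free factors of $Q$ so that they have the same images in $Q/Q'$ as $t^p$ and $t^q$. Lift them to $\hat a,\hat b\in G$. After multiplying these lifts by elements of $K$, we may assume that their classes in $G/G'$ are $t^p$ and $t^q$. Then $\hat a^q$ and $\hat b^p$ lie in $K$ and both have class $t^{pq}$. So they are equal, and they generate $K$.

We can therefore define a homomorphism $\phi:H\to G$ by sending $\omega$ to $\hat a$, $\eta$ to $\hat b$, and $c_j$ to any lift of $x_j$. The central subgroup $\langle\omega^q\rangle$ of $H$ has order at most $k$ and maps onto $K$, hence isomorphically. By the presentation of $H$, the induced map $H/\langle\omega^q\rangle\to Q$ is also an isomorphism. Thus $\phi$ is an isomorphism, and Lemma~\ref{lem:presentation} completes the proof.
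\end{proof}

\section{Main Theorem}\label{s:main}

It remains to check the centrality hypothesis of Theorem~\ref{thm:char}.

\begin{prop}\label{prop:central}
Let $B\subset\PP^1\setminus B_F$ be finite and non-empty. Let $E=B$, or let $E=B\cup\{R\}$ for a point $R\notin B$ such that $\pi_1(\PP^2\setminus C_R)$ is abelian. Then $K_E$ is central in $G_E$.
\end{prop}

\begin{proof}
Let $Z$ be the centralizer of $K_E$ in $G_E$. It is normal because $K_E$ is.

Given $P\in B$, choose an open topological disk $D\subset\PP^1\setminus B_F$ with $P_0\in D$ and $D\cap E=\{P\}$. There is a trivialization $F^{-1}(D)\cong Y\times D$ which is the identity on $Y$. Take a meridian $\gamma_P$ of $C_P$ whose path and transversal disk lie in $F^{-1}(D)$. It is null-homotopic in $Y\times D$, so its class in
$$
\pi_1\big(F^{-1}(D\setminus\{P\})\big)=\pi_1(Y)\times\pi_1(D\setminus\{P\})
$$
has trivial first coordinate and commutes with $\pi_1(Y)$. Hence $Z$ contains the normal closure $N$ of the elements $\gamma_P$, $P\in B$. These curves $C_P$ are irreducible by Lemma~\ref{lem:generic}. So if $E=B$, Lemma~\ref{lem:meridians} gives $G_E/N=\pi_1(\PP^2)=1$, and $Z=G_E$.

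If $E=B\cup\{R\}$, the same lemma gives $G_E/N=\pi_1(\PP^2\setminus C_R)$. Choose a homeomorphism $\PP^1\setminus\{R\}\cong\RR^2$ for which $P_0$ and $B_F\setminus\{R\}$ lie in the interior of the closed unit disk $\Delta$, while $B$ lies outside $\Delta$. Over $\RR^2\setminus\operatorname{int}\Delta\cong\partial\Delta\times[1,\infty)$ the map $F$ is a fiber bundle, and so it is the product of its restriction over $\partial\Delta$ with $[1,\infty)$. Therefore $\PP^2\setminus C_R$ deformation retracts onto $F^{-1}(\Delta)$, and the composition
$$
\pi_1\big(F^{-1}(\Delta)\big)\longrightarrow G_E\longrightarrow G_E/N=\pi_1(\PP^2\setminus C_R)
$$
is an isomorphism. The image $A$ of the first map is thus abelian, and $G_E=NA$. Since $Y\subset F^{-1}(\Delta)$, we have $K_E\subset A$, and so $A\subset Z$. Again $Z=G_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:generic}, the curve $C_B$ has $s$ components, all of degree $kpq$, and no point with $m_P>1$ lies in $B$.

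For~\eqref{main1}, take $E=B$. Lemmas~\ref{lem:quotient} and~\ref{lem:H1} give
$$
G_E/K_E\cong\FF_{s-1}*\ZZ_p*\ZZ_q,\qquad G_E/G_E'\cong\ZZ^{s-1}\times\ZZ_{kpq}.
$$
The subgroup $K_E$ is central by Proposition~\ref{prop:central}, so $G_E\cong G(sp;sq;kq)$ by Theorem~\ref{thm:char}.

For~\eqref{main2}, take $E=B\cup\{[0:1]\}$. The curve $C_{[0:1]}=V(f)$ is irreducible, and it has degree $kp$ because $f$ is not a proper power. The same lemmas give
$$
G_E/K_E\cong\FF_{s}*\ZZ_p,\qquad G_E/G_E'\cong\ZZ^{s}\times\ZZ_{kp}.
$$
Again $K_E$ is central by Proposition~\ref{prop:central}. Theorem~\ref{thm:char}, with $(s+1,p,1)$ in place of $(n,p,q)$, yields $G_E\cong G((s+1)p;s+1;k)$.

Finally, \eqref{main3} is~\eqref{main2} applied to the pencil $[g^p:f^q]$.
\end{proof}

\end{document}
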